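\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\Sinf}{S_{\infty}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Free Kleinian groups and the displacements under $\xi$, $\eta$, $\xi\eta$]{Free Kleinian groups and the best bound for the displacements under $\xi$, $\eta$ and $\xi\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi$ and $\eta$ freely generate a discrete group of isometries of $\hyp$. Y\"uce proved that, if the group has no parabolic, one of $\xi$, $\eta$, $\xi\eta$ displaces any given point by at least $\log\sqrt{5+3\sqrt2}=1.1119\ldots$. We determine the best constant in this statement to two decimal places: the statement holds with $1.26$, even if parabolics are allowed, and it fails with $1.27$. The method also gives a short proof of the $\log 3$ theorem of Culler and Shalen, and shows that $\log 3=1.0986\ldots$ can be replaced there by $1.107$.
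\end{abstract}

\maketitle

\section{Introduction}

Many lower bounds for the volume of a hyperbolic $3$--manifold in terms of its topology are obtained in two steps. Topological hypotheses force certain subgroups of the fundamental group to be free, and a displacement estimate for free Kleinian groups then produces a large embedded ball. This scheme was introduced by Culler and Shalen \cite{CS} and developed by Anderson, Canary, Culler and Shalen \cite{ACCS}; see \cite{GS} for a recent application. The basic estimate is the $\log 3$ theorem of \cite{CS}. In view of the tameness theorem \cite{Agol,CG}, it reads as follows:

\smallskip
\textit{Suppose that two non--commuting isometries $\xi$, $\eta$ of $\hyp$ generate a torsion--free Kleinian group that has no parabolic and is not co--compact. Then one of $\xi$, $\eta$ displaces any given point $z_0\in\hyp$ by at least $\log 3$.}
\smallskip

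Under these hypotheses $\Gamma=\langle\xi,\eta\rangle$ is free on $\xi$ and $\eta$ (\cite{CS}, Proposition 9.2). By refining the paradoxical decomposition used in \cite{CS}, Y\"uce \cite{Y1} proved under the same hypotheses that
\[
\max_{\gamma\in\{\xi,\eta,\xi\eta\}}\dist(z_0,\gamma\cdot z_0)\geq\tfrac12\log(5+3\sqrt2)=1.1119\ldots.
\]
Other sets of words are treated in \cite{Y2,Y3,NY}. Balacheff and Merlin \cite{BM} proved a curvature--free form of the inequality of \cite{ACCS} in terms of the critical exponent; for general Kleinian groups it loses a factor $2$. To our knowledge, Y\"uce's bound is the best one available for $\{\xi,\eta,\xi\eta\}$. We prove the following:

\smallskip
\textbf{Main Result.} \textit{If $\xi$ and $\eta$ freely generate a discrete group of isometries of $\hyp$, then for every $z_0\in\hyp$
\[
\max_{\gamma\in\{\xi,\eta,\xi\eta\}}\dist(z_0,\gamma\cdot z_0)>1.26.
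\]
There are a Schottky group $\langle\xi,\eta\rangle$ of rank two and a point $z_0$ for which this maximum is less than $1.27$.}
\smallskip

This is Theorem \ref{main} in Section \ref{S6}. In the exponential form used in \cite{Y1}, the number $5+3\sqrt2=9.24\ldots$ is replaced by $e^{2.52}=12.42\ldots$, and cannot be replaced by $e^{2.54}=12.67\ldots$. We do not find the exact value of the best constant.

It is suggested in \cite{Y1} that the constant in the $\log 3$ theorem itself might be increased. Theorem \ref{pair} confirms this.

\subsection{Unions of large balls in place of decompositions of $\Gamma$}

The proofs in \cite{CS} and \cite{Y1} treat geometrically finite and infinite groups separately, and rely on Patterson measures and tameness. None of this is needed for our lower bounds. In Section \ref{S2} we attach to a finite set $Y\subset\hyp$ a number $W(Y)$, the renormalized volume of a union of large balls centered in $Y$. Since a forest has fewer edges than vertices, $W$ satisfies linear inequalities on the orbits of any discrete free group. The passage from counting to volume is an instance of the mass--transport principle, and is close to the arguments with treeings in the theory of cost \cite{Gab}.

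\subsection{Outline of the proof of the Main Result}

In Section \ref{S3} we show that the value of $W$ on the triangle $\{z_0,\xi\cdot z_0,\xi\eta\cdot z_0\}$ is at least $8\pi+H$. Here $H\geq0$ is an integral over the part of the sphere at infinity left uncovered by six caps. We also show that $W$ is monotone in the side lengths, so that $W<8\pi+0.04$ if all three displacements are at most $1.26$. In that case the six caps form three heavily overlapping pairs, and in Section \ref{S4} we prove that such caps leave too much of the sphere uncovered. Section \ref{S5} contains the example, which lies on one of the pleating rays found by Series, Tan and Yamashita \cite{STY}. Section \ref{S6} assembles the proof. All decimals below are values of elementary functions at explicit points; no computer search is involved.

Throughout, $z_0\in\hyp$ is a base point. We identify the sphere at infinity $\Sinf$ with the unit sphere of $T_{z_0}\hyp$, and write $A$ for its area measure, of total mass $4\pi$. If $p$ lies at distance $d$ from $z_0$ in the direction $e$, its Poisson kernel is
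\[
P_p(\zeta)=\bigl(\cosh d-\sinh d\,\langle\zeta,e\rangle\bigr)^{-1},\qquad\zeta\in\Sinf .
\]
We use the following standard facts. The measure $A_p=P_p^2A$ is the visual area measure at $p$. As functions of $p$, $P_p(\zeta)^2$ is harmonic and $\log P_p(\zeta)$ is $1$--Lipschitz. For $p\neq z_0$, the set $\{P_p\geq1\}$ is the cap $\{\langle\zeta,e\rangle\geq\tanh(d/2)\}$.

\section{The $\log 3$ theorem by counting}\label{S2}

For a non--empty finite set $Y\subset\hyp$, define
\[
W(Y)=\int_{\Sinf}\max_{p\in Y}P_p^2\,dA .
\]

\begin{lemma}\label{balls}
We have $W(Y)=\lim_{R\to\infty}8e^{-2R}\vol\bigl(\bigcup_{p\in Y}B(p,R)\bigr)$. In particular, $W(Y)$ does not depend on the base point and is invariant under isometries.
\end{lemma}

\begin{proof}
For large $R$ each of the balls contains $z_0$. By the law of cosines, the ray from $z_0$ to $\zeta$ leaves $B(p,R)$ at the time $r$ given by
\[
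\cosh d\cosh r-\sinh d\sinh r\,\langle\zeta,e\rangle=\cosh R .
\]
Thus $r=R+\log P_p(\zeta)+o(1)$, uniformly in $\zeta$. Integrate in polar coordinates, using $\int_0^r\sinh^2s\,ds\sim e^{2r}/8$.
\end{proof}

In the rest of this section and in the next, $\Gamma$ is a discrete group of isometries which is free on $\xi$ and $\eta$. For a finite set $K\subset\Gamma$ we write $W(K)=W(K\cdot z_0)$. Note that $W(\{1\})=4\pi$.

\begin{lemma}\label{transfer}
Let $K_1,\dots,K_n$ be non--empty finite subsets of $\Gamma$ and let $c_1,\dots,c_n\in\mathbb R$. If $\sum_ic_i|FK_i^{-1}|\geq0$ for every finite $F\subset\Gamma$, then $\sum_ic_iW(K_i)\geq0$.
\end{lemma}

\begin{proof}
Fix $R$. For $y\in\hyp$ the set $F_y=\{g\in\Gamma:\dist(y,g\cdot z_0)<R\}$ is finite, since $\Gamma$ is discrete. The point $g^{-1}\cdot y$ lies in $X_i=\bigcup_{k\in K_i}B(k\cdot z_0,R)$ exactly when $g\in F_yK_i^{-1}$. Hence, if $\Omega$ is a Borel fundamental set for $\Gamma$,
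\[
\vol(X_i)=\sum_{g\in\Gamma}\vol(X_i\cap g^{-1}\Omega)=\int_\Omega|F_yK_i^{-1}|\,dy .
\]
So $\sum_ic_i\vol(X_i)\geq0$. Let $R\to\infty$ and apply Lemma \ref{balls}.
\end{proof}

We shall need the values of $W$ on regular simplices.

\begin{lemma}\label{regular}
Let $Y_n$ consist of $n$ points at mutual distance $d>0$. Put $t=\tanh(d/2)$ and $\phi=\pi+2\arctan(t/\sqrt3)$. Then
\[
W(Y_2)=4\pi(1+t),\qquad W(Y_3)=4\pi+6t\phi,\qquad
W(Y_4)=4\pi+12t\Bigl(\phi-\arccos\frac{1+t^2}{3+t^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $p\in Y_n$, and let $L\subset\Sinf$ be the set where $P_p$ is the largest of the $n$ kernels. This set does not depend on the base point, and $W(Y_n)=nA_p(L)$. Seen from the center of $Y_n$, it is a hemisphere, a lune with angles $2\pi/3$, or a triangle with angles $2\pi/3$. These angles are conformally invariant.

Now take $p$ as the base point. Then $L$ is defined by the inequalities $\langle\zeta,e_j\rangle\leq t$, where the $e_j$ are the directions of the other points. This settles the case $n=2$. For $i\neq j$ the law of cosines gives $\langle e_i,e_j\rangle=(1+t^2)/2$. It follows that the cap about $e_j$ cuts from the circle $\langle\zeta,e_i\rangle=t$ an arc of central angle
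\[
2\arccos\bigl(t/\sqrt{3+t^2}\bigr)=2\pi-\phi .
\]
For $n=3$, each side of $L$ therefore has central angle $\phi$. For $n=4$, two overlapping arcs are removed from each circle. Their midpoints are separated by the dihedral angle $\beta=\arccos\frac{1+t^2}{3+t^2}$, so each side has central angle $\phi-\beta$. The total geodesic curvature of a side is $-t$ times its central angle. By the Gauss--Bonnet formula, $A_p(L)=4\pi/3+2t\phi$ for $n=3$, and $A_p(L)=\pi+3t(\phi-\beta)$ for $n=4$.
\end{proof}

The $\log3$ theorem now follows at once. A finite set $F$ spans at most $|F|$ edges of the Cayley tree, so $|F\cup F\xi^{-1}|+|F\cup F\eta^{-1}|\geq3|F|$. Lemmas \ref{transfer} and \ref{regular} turn this into
\[
\tanh\bigl(\tfrac12\dist(z_0,\xi\cdot z_0)\bigr)+\tanh\bigl(\tfrac12\dist(z_0,\eta\cdot z_0)\bigr)\geq1,
\]
which is the rank two case of the inequality of \cite{ACCS}. One of the two terms is at least $1/2=\tanh(\frac12\log3)$.

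To do better we use the moment theorem of L. Fejes T\'oth (\cite{FT}, Chapter V) for four points. It states that, if $f$ is decreasing on $[0,\pi]$, then $\int_{S^2}f(\min_i\angle(\zeta,e_i))\,dA$ is largest when $e_1,\dots,e_4\in S^2$ are the vertices of a regular tetrahedron.

\begin{theorem}\label{pair}
If $\xi$ and $\eta$ freely generate a discrete group of isometries of $\hyp$, then $\max_{\gamma\in\{\xi,\eta\}}\dist(z_0,\gamma\cdot z_0)>1.107$ for every $z_0\in\hyp$.
\end{theorem}

\begin{proof}
Let $K=\{\xi^{\pm1},\eta^{\pm1}\}$. Join $(g,0)$ to $(gk,1)$ for all $g\in\Gamma$ and $k\in K$. The resulting graph consists of two copies of the Cayley tree. For finite $F$, the $4|F|$ edges at $F\times\{0\}$ form a forest with $|F|+|FK|$ vertices. So $|FK|\geq3|F|$, and $W(K)\geq12\pi$ by Lemma \ref{transfer}.

Suppose that $K\cdot z_0$ lies in the closed ball of radius $1.107$ about $z_0$. The function $W(\{p_1,\dots,p_4\})$ is continuous, and it is subharmonic in each $p_i$, being an integral of maxima of harmonic functions. By the maximum principle we may move the four points, one at a time, to the boundary of the ball without decreasing $W$. By the moment theorem, $W(K)$ is then at most the value of $W$ on an inscribed regular tetrahedron. The edge $d$ of this tetrahedron satisfies $\sinh(d/2)=\sqrt{2/3}\,\sinh1.107$. In Lemma \ref{regular} this gives $t=0.73997\ldots$ and $\phi-\beta=2.8297\ldots$. Therefore $W(K)<4\pi+12(0.74)(2.83)<12\pi$, a contradiction.
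\end{proof}

\section{An inequality for the isometries $\xi$, $\eta$ and $\xi\eta$}\label{S3}

From now on let
\[
K=\{1,\xi,\xi\eta\},\qquad N=K^{-1}K-\{1\}=\{\xi^{\pm1},\eta^{\pm1},(\xi\eta)^{\pm1}\}.
\]
The side lengths of the triangle $K\cdot z_0$ are the displacements of $z_0$ under $\xi$, $\eta$ and $\xi\eta$. The three translates $k^{-1}K\cdot z_0$, $k\in K$, have $z_0$ as a vertex. Their other vertices divide $N\cdot z_0$ into three pairs.

\begin{proposition}\label{key}
Let $M=\max_{\gamma\in N}P_{\gamma\cdot z_0}^2$ and $H=\int_{\Sinf}(1-M)_+\,dA$. Then $W(K)\geq8\pi+H$.
\end{proposition}

\begin{proof}
Form a graph with a black vertex $g$ and a white vertex $\hat g$ for each $g\in\Gamma$, and join $\hat g$ to $g$, $g\xi$ and $g\xi\eta$. Collapsing the edges from $\hat g$ to $g$ gives the Cayley graph for the free basis $\xi,\xi\eta$. So our graph is a trivalent tree.

Let $F$ be a finite set of black vertices. The $3|F|$ edges at $F$ form a forest with $|F|+|FK^{-1}|$ vertices, and hence with $|FK^{-1}|-2|F|$ components. The black vertices at distance two from $g$ are those of $gN$. Thus each $g\in F-FN$ is the only black vertex of its component. It follows that
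\[
|FK^{-1}|-2|F|\geq|F-FN|=|F(N\cup\{1\})|-|FN| .
\]
Since $N=N^{-1}$, Lemma \ref{transfer} gives $W(K)-8\pi\geq W(N\cup\{1\})-W(N)=H$.
\end{proof}

Let $w(d_1,d_2,d_3)$ be the value of $W$ on the vertices of a triangle, possibly degenerate, with side lengths $d_i$. The function $w$ is continuous and symmetric. Let $\alpha_i$ be the angle opposite to the side $d_i$. The next lemma is an analog at infinity of Csik\'os's formula \cite{Cs} for the variation of the volume of a union of Euclidean balls.

\begin{lemma}\label{monotone}
On non--degenerate triangles, $w$ is of class $C^1$ and $\partial w/\partial d_i\geq0$. On the cube $[1.24,1.26]^3$ we have $\partial w/\partial d_i\geq2.16$ and $|\partial\alpha_j/\partial d_i|\leq1$ for all $i,j$.
\end{lemma}

\begin{proof}
The kernels of two distinct points agree only on a circle. By dominated convergence, $W(\{p,p_1,p_2\})$ is a $C^1$ function of three distinct points, and may be differentiated under the integral sign. So $w$ is $C^1$ on non--degenerate triangles.

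Take the base point at $p$. Let $p_j$ lie at distance $d_j$ in the direction $e_j$, and put $t_j=\tanh(d_j/2)$, for $j=1,2$. The gradient of $q\mapsto P_q(\zeta)^2$ at $q=p$ is $2\zeta$. Hence $\nabla_pW=2\int_L\zeta\,dA$, where $L$ is the spherical part of the boundary of the convex body
\[
\{y\in\mathbb R^3:|y|\leq1,\ \langle y,e_1\rangle\leq t_1,\ \langle y,e_2\rangle\leq t_2\}.
\]
Let $E_1,E_2$ be the flat faces of this body. The integral of the outward normal over the whole boundary is zero, so
\[
\nabla_pW=-2\area(E_1)e_1-2\area(E_2)e_2 .
\]
As $\nabla_pd_j=-e_j$ and $e_1,e_2$ are independent, we get $\partial w/\partial d_1=2\area(E_1)\geq0$.

On the cube, the law of cosines gives
\[
0<\cos\alpha_i\leq\frac{\cosh^21.26-\cosh1.24}{\sinh^21.24}<0.71 .
\]
So $t_1\langle e_1,e_2\rangle<0.4<t_2$. The face $E_1$ is a disc of radius $\sqrt{1-t_1^2}$ cut by a half--plane, and we have just shown that it contains the center $t_1e_1$ of the disc. Therefore $2\area(E_1)\geq\pi(1-\tanh^20.63)>2.16$.

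Finally, differentiating the law of cosines gives
\[
\sinh d_2\sin\alpha_3\;\mathrm d\alpha_1=\mathrm dd_1-\cos\alpha_3\,\mathrm dd_2-\cos\alpha_2\,\mathrm dd_3,
\]
and $\sinh d_2\sin\alpha_3>(1.58)(0.7)>1$ on the cube. The remaining cases follow by symmetry.
\end{proof}

For the rest of the paper we fix the constants
\[
D=1.26,\qquad t=\tanh(D/2)=0.5580522\ldots,\qquad\theta_0=\arccos t=0.97875\ldots,
\]
\[
a=\arcsin\frac1{2\cosh(D/2)}=0.42783\ldots .
\]
Thus $2a$ is the angle of the equilateral triangle of side $D$, and $\pi/2-a>\theta_0+0.164$. Since $\arctan(t/\sqrt3)=0.311689\ldots$, Lemma \ref{regular} gives
\begin{equation}\label{excess}
w(D,D,D)-8\pi=0.0399\ldots<0.04 .
\end{equation}

\section{Lower bound for the area left uncovered by three pairs of caps}\label{S4}

In this section $e_j^+,e_j^-$, for $j=1,2,3$, are any three pairs of points of the unit sphere with $\angle(e_j^+,e_j^-)=2a$. A point is \emph{uncovered at level} $x\geq0$ if it lies outside the six closed caps of radius $\theta_0+x$ centered at the points $e_j^\pm$. Let $U(x)$ be the area of the set of such points, and put $\kappa(x)=2.69(1-3.4x)$. Our aim is the statement below.

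\begin{proposition}\label{holes}
We have $\displaystyle\int_0^{0.224}\min\{U(x),0.53\}\,\kappa(x)\,dx\geq0.04$.
\end{proposition}

We choose an axis so that the midpoints of the three pairs have the same latitude. We then find uncovered area near the two poles and, when that is not enough, near the equator.

\subsection{The area near a pole}

We begin with a version of a classical inequality for the distances from a point to the sides of a triangle.

\begin{lemma}\label{plane}
Let three closed half--planes of $\mathbb R^2$ lie at distances $\delta_1,\delta_2,\delta_3>0$ from the origin. The part of the disc of radius $2\max_j\delta_j$ about the origin that lies outside them has area at least $\sqrt3\,(\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1)$.
\end{lemma}

\begin{proof}
By continuity there is $\tau\in(\max_j\delta_j,2\max_j\delta_j]$ for which the acute angles $\beta_j=\arccos(\delta_j/\tau)$ have sum $\pi$. The $j$th half--plane meets the disc of radius $\tau$ in area $\tau^2(\beta_j-\sin\beta_j\cos\beta_j)$. The remaining area is thus at least
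\[
\tau^2\sum_j\sin\beta_j\cos\beta_j=2\tau^2\prod_j\sin\beta_j=\tau^2\Bigl(\prod_j\cos\beta_j\Bigr)\sum_j2\tan\beta_j .
\]
The function $2\tan\beta-\sqrt3\sec\beta-2(\beta-\pi/3)$ vanishes at $\pi/3$ and has derivative $\sec\beta\tan\beta\,(2\sin\beta-\sqrt3)$. So it is non--negative on $(0,\pi/2)$. Hence $\sum_j2\tan\beta_j\geq\sqrt3\sum_j\sec\beta_j$, which gives the lemma.
\end{proof}

\begin{lemma}\label{pole}
Let $\delta>0$ and $\sigma_1,\sigma_2,\sigma_3\geq0$ satisfy $\delta+\sigma_j\leq0.24$, and put $\Sigma=\sum_j\sigma_j$. Let $\nu$ be a point of the sphere. Suppose that, for each $j$, one of $e_j^\pm$ is at distance at least $\theta_0+\delta+\sigma_j$ from $\nu$, and the other is at distance at least $1.5$. Then, for $0\leq x<\delta$, the area uncovered at level $x$ within distance $0.5$ of $\nu$ is at least
\[
u_{\delta,\Sigma}(x)=0.98\sqrt3\,\bigl(3(\delta-x)^2+2\Sigma(\delta-x)\bigr).
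\]
Moreover,
\begin{equation}\label{poleint}
\int_0^\delta u_{\delta,\Sigma}\,\kappa\,dx\geq4.56\bigl(\delta^3-0.85\,\delta^4+\Sigma(\delta^2-1.14\,\delta^3)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Project the hemisphere about $\nu$ orthogonally to the plane $\nu^\perp$; this does not increase area. Put $\theta=\theta_0+x$ and $\delta_j=0.99(\delta+\sigma_j-x)$. The disc of radius $2\max_j\delta_j\leq0.4752-x$ is the image of a cap about $\nu$ of radius less than $0.5-x$. This cap misses every cap of radius $\theta$ whose center is at distance at least $1.5$ from $\nu$.

At most one cap of the $j$th pair remains. Its center is at a distance $r$ from $\nu$ with $\theta_0+\delta+\sigma_j\leq r<1.5$. Let $n\in\nu^\perp$ be the unit vector on the meridian of this center. The cap lies within distance $\pi/2-r+\theta$ of $n$, so on it
\[
\langle\zeta,n\rangle\geq\sin(r-\theta)\geq\sin(\delta+\sigma_j-x)\geq\delta_j .
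\]
Here we used $\sin s\geq0.99s$ on $[0,0.24]$. The first assertion now follows from Lemma \ref{plane}; if no cap of the $j$th pair remains, use any half--plane at distance $\delta_j$. The integral in (\ref{poleint}) equals
\[
(0.98)(2.69)\sqrt3\,\bigl(\delta^3-0.85\,\delta^4+\Sigma(\delta^2-\tfrac{3.4}{3}\delta^3)\bigr),
\]
and the constant in front is $4.566\ldots$.
\end{proof}

We extend $u_{\delta,\Sigma}$ by zero for $x\geq\delta$.

\subsection{Positions of the six centers}

The midpoints of the three arcs $[e_j^-,e_j^+]$ lie on a circle. Choose the north pole so that this is a circle of latitude $\lambda\in[0,\pi/2)$. Let $\psi_j\in[0,\pi/2]$ be the angle between the $j$th arc and the meridian through its midpoint. Label the endpoints so that their latitudes satisfy $b_j^+\geq b_j^-$. Then
\[
\sin b_j^\pm=\cos a\sin\lambda\pm\sin a\cos\lambda\cos\psi_j .
\]
Define
\[
\sigma_j=b_j^--(\lambda-a),\qquad\Sigma=\sigma_1+\sigma_2+\sigma_3 .
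\]
Since $\sin b_j^--\sin(\lambda-a)=\sin a\cos\lambda\,(1-\cos\psi_j)$, we have
\begin{equation}\label{tilt}
\sigma_j\geq\tfrac12\sin a\cos\lambda\sin^2\psi_j\geq0 .
\end{equation}
Also $\sin\frac{b_j^++b_j^-}2\cos\frac{b_j^+-b_j^-}2=\cos a\sin\lambda$ and $b_j^+-b_j^-\leq2a$. Hence $0\leq b_j^++b_j^-\leq2\lambda$, and so
\begin{equation}\label{lat}
|b_j^-|\leq b_j^+\leq a+\lambda-\sigma_j,\qquad b_j^-\leq\lambda .
\end{equation}
These relations give the following:
\begin{itemize}
\item[(S)] The distances from the south pole to $e_j^-$ and $e_j^+$ are at least $\theta_0+0.164+\lambda+\sigma_j$ and $\pi/2$, respectively.
\item[(N)] The distances from the north pole to $e_j^+$ and $e_j^-$ are at least $\theta_0+0.164-\lambda+\sigma_j$ and $\pi/2-\lambda$, respectively.
\end{itemize}

\subsection{The area near the equator}

Let $Z$ denote the height above the equatorial plane.

\begin{lemma}\label{band}
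Suppose that $\lambda<0.042$ and $\Sigma<0.028$. For $0\leq x\leq0.02$, the area uncovered at level $x$ in the band $|Z|\leq0.18$ is at least
\[
v(x)=0.177-2.32\,x-0.72\,\lambda-4.2\,\Sigma .
\]
Moreover, $\int_0^{0.02}v\,\kappa\,dx\geq0.008-0.038\,\lambda-0.219\,\Sigma$.
\end{lemma}

\begin{proof}
Put $b_j=-b_j^-=a-\lambda-\sigma_j$, so that $0.357<b_j\leq a$, and $b_j\leq b_j^+$ by (\ref{lat}). Put $c=\cos(\theta_0+x)$. Then $t\geq c\geq t-0.84x>0.54$, and $c\sin b_j>0.18$.

Suppose that a point of the band lies in the cap about $e_j^\pm$. Let $\omega\in[0,\pi]$ be the difference between its longitude and that of $e_j^\pm$. Then $\sqrt{1-Z^2}\cos b_j^\pm\cos\omega\geq c-Z\sin b_j^\pm>0$, and therefore
\[
\cos\omega\geq c\sec b_j^\pm-Z\tan b_j^\pm\geq c\sec b_j\mp Z\tan b_j .
\]
For the lower sign the second step is an equality. For the upper sign it holds because the derivative $(c\sin b-Z)\sec^2b$ of $c\sec b-Z\tan b$ is positive for $b\geq b_j$. As $\omega<\pi/2$, concavity gives $\cos\omega\leq\frac12-\frac{\sqrt3}2(\omega-\frac\pi3)$. Hence
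\[
\omega\leq\frac\pi3-g_j\pm k_jZ,\qquad\text{where}\quad g_j=\frac2{\sqrt3}\Bigl(c\sec b_j-\frac12\Bigr),\quad k_j=\frac2{\sqrt3}\tan b_j<0.53 .
\]
By convexity, $\sec b_j\geq\sec a-(\lambda+\sigma_j)\sec a\tan a$. With $\sec a=1.09906\ldots$ and $\tan a=0.45600\ldots$, this yields
\[
g_j\geq0.13-1.07\,x-0.33(\lambda+\sigma_j).
\]

Let $2s_j$ be the difference between the longitudes of $e_j^+$ and $e_j^-$. The horizontal projection of $e_j^\pm$ has component at least $\cos(a+\lambda)$ in the horizontal direction of the midpoint, and component of size $\sin a\sin\psi_j$ across that direction. By (\ref{tilt}),
\[
s_j^2\leq\frac{\sin^2a\sin^2\psi_j}{\cos^2(a+\lambda)}\leq\frac{2\sin a}{\cos\lambda\cos^2(a+\lambda)}\,\sigma_j\leq1.05\,\sigma_j .
\]

Two intervals with half--lengths $\ell+h$ and $\ell-h$, whose centers are $2s$ apart, lie in an interval of length $2\ell+2\max\{|h|,s\}$. So the uncovered longitudes at height $Z$ have measure at least $2\sum_j(g_j-\max\{0.53|Z|,s_j\})$. The area element is $dZ$ times the element of longitude, and
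\[
\int_{-0.18}^{0.18}\max\{0.53|Z|,s\}\,dZ\leq0.53(0.18)^2+\frac{s^2}{0.53}.
\]
The uncovered area in the band is thus at least
\[
0.72\,(0.39-3.21\,x-0.99\,\lambda-0.33\,\Sigma)-6(0.53)(0.18)^2-\frac{2.1}{0.53}\,\Sigma\geq v(x).
\]
The last assertion follows from $\int_0^{0.02}\kappa\,dx=0.0519708$ and $\int_0^{0.02}x\kappa\,dx<0.000514$.
\end{proof}

\subsection{Calculation of the lower bound}

\begin{proof}[Proof of Proposition \ref{holes}]
The weight $\kappa$ is positive on $[0,0.224]$. It is enough to find a function on this interval that is at most $\min\{U,0.53\}$ and whose integral against $\kappa$ is at least $0.04$. There are four cases.

\emph{Case I: $\lambda\geq0.06$.} By (S), Lemma \ref{pole} applies at the south pole with $\delta=0.224$ and with $0$ in place of each $\sigma_j$. The function $u_{0.224,0}$ is less than $0.26$, and its integral exceeds $0.041$ by (\ref{poleint}).

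In the other cases $\lambda<0.06$, so $\pi/2-\lambda>1.5$. Suppose that $0\leq\sigma_j'\leq\sigma_j$ and $\lambda+\sigma_j'\leq0.076$, and put $\Sigma'=\sum_j\sigma_j'$. By (S) and (N), Lemma \ref{pole} applies at both poles with the numbers $\sigma_j'$. The area uncovered near the poles is at least
\[
u=u_{0.164+\lambda,\Sigma'}+u_{0.164-\lambda,\Sigma'} .
\]
When the two instances of (\ref{poleint}) are added, the odd powers of $\lambda$ cancel, and we obtain
\begin{equation}\label{two}
\int_0^{0.224}u\,\kappa\,dx\geq0.0346+3.2\,\lambda^2+0.199\,\Sigma' .
\end{equation}
For each of the choices made below, $u\leq u(0)<0.33$.

\emph{Case II: $0.042\leq\lambda<0.06$.} Take $\sigma_j'=0$. The right side of (\ref{two}) exceeds $0.0402$.

\emph{Case III: $\lambda<0.042$ and $\Sigma\geq0.028$.} Take $\sigma_j'=0.028\,\sigma_j/\Sigma$. The right side of (\ref{two}) exceeds $0.0401$.

\emph{Case IV: $\lambda<0.042$ and $\Sigma<0.028$.} Take $\sigma_j'=\sigma_j$, and extend the function $v$ of Lemma \ref{band} by zero for $x>0.02$. The band is disjoint from the two polar regions, so $u+v\leq U$. Also $u+v<0.33+0.177<0.53$. By (\ref{two}) and Lemma \ref{band},
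\[
\int_0^{0.224}(u+v)\,\kappa\,dx\geq0.0426-0.038\,\lambda-0.02\,\Sigma>0.0404 .\qedhere
\]
\end{proof}

The weight $\kappa$ was chosen to give the following consequence.

\begin{lemma}\label{model}
Let $p_j^\pm$ be the point at distance $D$ from $z_0$ in the direction $e_j^\pm$, and let $M'$ be the maximum of the six functions $P_{p_j^\pm}^2$. Then, for every $\rho\geq0$,
\[
\int_{\Sinf}(1-e^{\rho}M')_+\,dA\geq0.04-0.53\,\rho .
\]
\end{lemma}

\begin{proof}
Put $\theta=\theta_0+x$, $f(x)=(\cosh D-\sinh D\cos\theta)^{-2}$ and $k=-f'$. Then $f(0)=1$ and $A\{M'<f(x)\}=U(x)$.

We claim that $k\geq\kappa$ on $[0,0.224]$. With $q=\sinh D\sin\theta/(\cosh D-\sinh D\cos\theta)$, we compute
\[
(\log k)'=\cot\theta-3q,\qquad(\log k)''=3q(q-\cot\theta)-\csc^2\theta .
\]
On this interval $q$ is decreasing, because $\cos\theta<\tanh D$, and $q=1.144\ldots$ at the right endpoint. Also $\cot\theta<0.68$ and $\csc^2\theta<1.46$. So $\log k$ is convex, and hence $k$ is convex. Since $k(0)=4\sinh0.63>2.69$ and $k'(0)/k(0)=-5\sinh0.63>-3.4$, the claim follows.

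The substitution $s=f(x)$ and Proposition \ref{holes} now give
\[
\int_0^1\min\{A\{M'<s\},0.53\}\,ds\geq0.04 .
\]
Therefore
\[
\int_{\Sinf}(1-e^\rho M')_+\,dA\geq\int_{\Sinf}(e^{-\rho}-M')_+\,dA=\int_0^{e^{-\rho}}A\{M'<s\}\,ds\geq0.04-0.53(1-e^{-\rho}),
\]
and $1-e^{-\rho}\leq\rho$.
\end{proof}

\section{A Schottky group with small displacements}\label{S5}

In this section $x$ is a complex parameter different from $-1$ and $2$. Choose square roots $u=\sqrt{2-x}$ and $v=\sqrt{1+x}$, let $\omega=e^{2\pi i/3}$, and set
\[
r_k=\frac1{\sqrt3}\begin{pmatrix}v&u\omega^k\\u\omega^{-k}&-v\end{pmatrix}\quad(k=0,1,2),\qquad\xi=r_0r_1,\qquad\eta=r_1r_2 .
\]
We have $r_k^2=I$ and $\det r_k=-1$. So $\xi,\eta\in SL(2,\mathbb C)$ and $\xi\eta=r_0r_2$. For $j\neq k$, the diagonal entries of $r_jr_k$ are $x/2\pm i(2-x)/(2\sqrt3)$, and the other two entries have modulus $|uv|/\sqrt3$. In particular, $\xi$, $\eta$ and $\xi\eta$ all have trace $x$. Let $z_0$ be the point fixed by $SU(2)$. Then $2\cosh\dist(z_0,\gamma\cdot z_0)$ is the sum of the squared moduli of the entries of $\gamma$, so
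\begin{equation}\label{disp}
3\cosh\dist(z_0,\gamma\cdot z_0)=|x|^2-\re x+1+|2+x-x^2|\qquad\text{for }\gamma\in\{\xi,\eta,\xi\eta\}.
\end{equation}

The groups with trace triple $(x,x,x)$ form the \emph{diagonal slice}. Series, Tan and Yamashita \cite{STY} located the Schottky groups in this slice by the method of pleating rays of Keen and Series \cite{KS}. We recall the part of their result that we need. Put $m_{1/0}=0$, $m_{0/1}=u$, $m_{1/1}=v$, and define $m_{p/q}$ for $0<p/q<1$ by the rule
\[
m_{(p+r)/(q+s)}=m_{p/q}\,m_{r/s}-m_{(p-r)/(q-s)}\qquad(|ps-qr|=1).
\]
The polynomial $2-m_{p/q}^2$ is, up to sign, the trace of the curve of slope $p/q$ on the boundary of the quotient of the handlebody by its symmetry of order three.

\begin{theorem}[\cite{STY}, Sections 4 and 5]\label{ray}
For $0<p/q<1$, the $p/q$ pleating ray consists of the two branches of the locus $\{x:m_{p/q}^2\in(4,\infty)\}$ that tend to infinity in the directions $\arg x=\pm\pi(q-p)/q$. For $x$ on these branches, $\langle\xi,\eta\rangle$ is a Schottky group, free on $\xi$ and $\eta$.
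\end{theorem}

\begin{proposition}\label{example}
There is a point $x$ on the segment $J$ from $1.021+1.129i$ to $1.023+1.129i$ for which $\langle\xi,\eta\rangle$ is a Schottky group. For this group $\dist(z_0,\gamma\cdot z_0)<1.27$ for $\gamma\in\{\xi,\eta,\xi\eta\}$.
\end{proposition}

\begin{proof}
The recursion gives
\[
m_{1/2}=uv,\qquad m_{2/3}=ux,\qquad m_{3/5}=-v(x-1)^2,\qquad m_{4/7}=-u(x^3-x^2+1).
\]
Since $m_{7/12}=m_{3/5}m_{4/7}-m_{1/2}$, we find
\[
T(x):=m_{7/12}^2=(2-x)(1+x)\,x^2(x^2-x-1)^2(x^2-2x+2)^2 .
\]
The zeros $x_1,\dots,x_{12}$ of $T$ are $2$, $-1$ and the double zeros $0$, $(1\pm\sqrt5)/2$, $1\pm i$. On the half--plane $\im x>1$ define $\Theta(x)=\sum_j\arg(x-x_j)$, with each argument in $(0,\pi)$. Along every horizontal line, $\Theta$ decreases from $12\pi$ to $0$ with non--zero derivative. So $\mathcal C=\{\Theta=5\pi\}$ is a smooth curve parametrized by $\im x\in(1,\infty)$, and it tends to infinity in the direction $5\pi/12$. As $T=-\prod_j(x-x_j)$, we have $T>0$ on $\mathcal C$. In the half--plane, $\im(T'/T)=\sum_j\im(x-x_j)^{-1}<0$, so $T'\neq0$. Hence $T$ increases strictly to $\infty$ along $\mathcal C$. By Theorem \ref{ray}, every point of $\mathcal C$ at which $T>4$ gives a Schottky group.

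At the endpoints of $J$ the values are
\[
\begin{array}{lll}
x=1.021+1.129i:&T=4.009\ldots+(0.077\ldots)i,&\Theta=(5.006\ldots)\pi,\\
x=1.023+1.129i:&T=4.037\ldots-(0.080\ldots)i,&\Theta=(4.993\ldots)\pi .
\end{array}
\]
So $\mathcal C$ crosses $J$. The derivative of $\log|T|$ along $J$ is $\sum_j\re(x-x_j)^{-1}$. The double zero $1+i$ contributes more than $2$ to this sum. Only three of the twelve terms are negative, and each of them exceeds $-1/2$. Thus $|T|$ increases along $J$, and $T>4$ at the crossing point.

On $J$ we have $|x|^2-\re x+1<2.299$. The real and imaginary parts of $2+x-x^2$ have moduli at most $3.2532$ and $1.181$, so $|2+x-x^2|<3.461$. By (\ref{disp}), $\cosh\dist(z_0,\gamma\cdot z_0)<1.92$, whereas $\cosh1.27=1.9208\ldots$.
\end{proof}

\section{Proof of the Main Theorem}\label{S6}

We can now prove the result announced in the Introduction.

\begin{theorem}\label{main}
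If $\xi$ and $\eta$ freely generate a discrete group of isometries of $\hyp$, then for every $z_0\in\hyp$
\[
\max_{\gamma\in\{\xi,\eta,\xi\eta\}}\dist(z_0,\gamma\cdot z_0)>1.26 .
\]
In particular, this holds under the hypotheses of the $\log3$ theorem. Even under those hypotheses, $1.26$ cannot be replaced by $1.27$.
\end{theorem}

\begin{proof}
A Schottky group of rank two satisfies the hypotheses of the $\log3$ theorem, so the last assertion follows from Proposition \ref{example}. The second follows from the first by Proposition 9.2 of \cite{CS}.

To prove the first, suppose that the three displacements $d_1,d_2,d_3$ are all at most $D=1.26$. By Proposition \ref{key},
\begin{equation}\label{final}
w(d_1,d_2,d_3)-8\pi\geq H\geq0 .
\end{equation}
If some $d_i$ were less than $1.24$, then Lemma \ref{monotone} and (\ref{excess}) would give
\[
w(d_1,d_2,d_3)\leq w(1.24,D,D)<8\pi+0.04-(2.16)(0.02)<8\pi,
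\]
contrary to (\ref{final}). So $(d_1,d_2,d_3)\in[1.24,1.26]^3$. Put $\epsilon=\sum_i(D-d_i)$. By Lemma \ref{monotone} and (\ref{excess}) again,
\begin{equation}\label{upper}
w(d_1,d_2,d_3)-8\pi<0.04-2.16\,\epsilon,
\end{equation}
and each angle of the triangle $K\cdot z_0$ differs from $2a$ by at most $\epsilon$.

Consider the three triangles $k^{-1}K\cdot z_0$, $k\in K$. Replace each by the equilateral triangle of side $D$ that lies in the same plane, has a vertex at $z_0$, and has the same angle bisector there. Each point of $N\cdot z_0$ is moved radially by at most $\epsilon$, and then rotated about $z_0$ through an angle at most $\epsilon/2$. So it travels at most $\epsilon+\frac\epsilon2\sinh D\leq2\epsilon$. The six new points are as in Lemma \ref{model}. Since $\log P_p$ is $1$--Lipschitz in $p$, we have $M\leq e^{4\epsilon}M'$. Lemma \ref{model} with $\rho=4\epsilon$ gives
\[
H\geq0.04-2.12\,\epsilon .
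\]
Together with (\ref{final}), this contradicts (\ref{upper}).
\end{proof}

\end{document}
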